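# Dipole-induced long-range order and disorder-enhanced binding in planar island arrays: exact results

Claude

*Autonomous unpublished manuscript*

We study disk-shaped magnetic islands with freely rotating in-plane moments, coupled by the full magnetostatic interaction. We prove that the square array has magnetic long-range order at small positive temperatures, despite the continuous degeneracy of its ground state. This holds for point dipoles and for every island radius below contact. We also prove that independent isotropic displacements of r.m.s. length $\sigma$, bounded so that islands cannot touch, raise the ground-state binding energy per island by more than $6\zeta(5)\sigma^2$ in reduced units. For weak disorder the gain is exactly of order $\sigma^2$ and grows strictly with $\sigma$. In contrast, a relative size dispersion $\sigma_N$ raises the binding energy of a square array of point dipoles by a fraction of at most $\sigma_N^2$.

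## Introduction

Collective magnetism has been observed in films of separate Co islands [1] and in patterned square arrays of nanodisks [2]. Jensen and Pastor [3] asked whether the dipole coupling can order such an ensemble. By numerical relaxation in finite cells they found that the binding energy grows with positional disorder and hardly depends on size dispersion. They took this energy as an estimate of the ordering temperature. Their later work [4] extended the numerical results.

A binding energy alone does not imply order. The square array has a continuous family of ground states [5], and harmonic fluctuations about each of them diverge like $T\int d^2k/k^2$. This degeneracy was regarded in Ref. [3] as a possible obstacle to order. Spin-wave theories and simulations indicate instead that thermal fluctuations select discrete states and stabilize them [6–9].

Rigorous results are more limited. Fröhlich and Spencer [10] proved order for lattice dipoles with discrete orientations. Giuliani [11] proved it for continuous orientations in three or more dimensions, and noted that the two-dimensional case was unresolved. To our knowledge it has remained so.

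Here we settle this case for the square array, and then derive exact inequalities for the binding energy of disordered arrays. We use the reflection positivity of Refs. [10,11] and the order-by-disorder scheme that Biskup, Chayes, Kivelson and Nussinov developed for short-range models [12]. The main new step is to show that the spin-wave free energy of the untruncated interaction has only finitely many minima. No lattice sum has to be evaluated numerically.

## Theory

We use a periodically repeated cell of $L\times L$ islands, with $L$ even. The lattice constant, the mean island moment and $k_B$ are set to one. Island $j=(x_j,y_j)\in\mathbb Z^2$ is a thin, uniformly magnetized disk with center $\mathbf r_j=j+\sigma\mathbf u_j$, radius $R\sqrt{\nu_j}$ and moment $\nu_j\mathbf S_j$. Here $\mathbf S_j$ is an in-plane unit vector. Two arrangements are considered.

(i) *Periodic array:* $\sigma=0$, $\nu_j=1$ and $0\le R<1/2$.

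(ii) *Disturbed array:* the $\mathbf u_j$ and the $\nu_j>0$ are two independent families of bounded i.i.d. variables. The law of $\mathbf u$ is rotation invariant with $\overline{|\mathbf u|^2}=1$, and $\nu$ has mean $1$ and variance $\sigma_N^2$. Contact is excluded by $\sigma\sup|\mathbf u|+R\sup\sqrt\nu<1/2$.

The energy is

$$H=\frac12\sum_{i\in\text{cell}}\ \sum_{j\in\mathbb Z^2\setminus\{i\}}\mathbf S_i\cdot W_{ij}(\mathbf r_i-\mathbf r_j)\,\mathbf S_j,\qquad W_{ij}=-\nabla\nabla\Phi_{ij},\tag{1}$$

where $\Phi_{ij}$ is $\nu_i\nu_j/r$ averaged over the two disks. Now $1/r=(2/\pi)\int_0^\infty K_0(mr)\,dm$, and averaging $K_0(mr)$ over a circle of radius $s<r$ multiplies it by $I_0(ms)$. Hence

$$\Phi_{ij}(r)=\frac2\pi\int_0^\infty f_{\nu_i}(m)f_{\nu_j}(m)K_0(mr)\,dm,\qquad f_\nu(m)=\sum_{k\ge0}\frac{\nu^{k+1}(mR/2)^{2k}}{k!\,(k+1)!}.\tag{2}$$

Point dipoles correspond to $R=0$, and the term of order $R^2$ is the areal correction of Ref. [3]. The $k$-th derivatives of $W_{ij}$ are $O(r^{-3-k})$, so the lattice sums converge absolutely. Below, $c$ and $C$ are positive constants independent of $L$, of $T$ and of small $\sigma$.

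The rest of this section concerns the periodic array. Its kernel $W$ is a superposition of $-\nabla\nabla K_0(mr)$ with the positive weight $w=(2/\pi)f_1^2$. Every statement also holds for each $m>0$ separately.

*Ground states and stiffness.* We introduce the staggered spins

$$\mathbf n_j=\big((-1)^{y_j}S_j^x,\ (-1)^{x_j}S_j^y\big)=(\cos\theta_j,\sin\theta_j).$$

Put $\kappa=\sqrt{q^2+m^2}$ and $\xi(\mathbf S)=\kappa S^x-iqS^y$. From $K_0(mr)=\int dq\,e^{iqy-\kappa|x|}/2\kappa$ we obtain, for $x\ge1$,

$$\mathbf S\cdot W(x,y)\mathbf S'=-\int w\,dm\int\frac{dq}{2\kappa}\,e^{iqy-\kappa x}\,\xi(\mathbf S)\,\xi(\mathbf S').\tag{3}$$

Let $\hat W(p)=\sum_{r\ne0}W(r)e^{-ip\cdot r}$. The terms with $x=0$ form a diagonal matrix independent of $p_1$. By (3), $W(-r)=W(r)$ and Poisson summation over $y$, the other terms add up to

$$-2\pi\int w\,dm\sum_{q\in p_2+2\pi\mathbb Z}\frac1\kappa\begin{pmatrix}\kappa^2\,\mathrm{Re}\,G&\kappa q\,\mathrm{Im}\,G\\ \kappa q\,\mathrm{Im}\,G&-q^2\,\mathrm{Re}\,G\end{pmatrix},\qquad G=\sum_{x\ge1}e^{-(\kappa+ip_1)x}.$$

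Since $2G+1=(\sinh\kappa-i\sin p_1)/(\cosh\kappa-\cos p_1)$, this gives

$$\hat W(p)-\begin{pmatrix}\hat W^{xx}(0,p_2)&0\\0&\hat W^{yy}(\pi,p_2)\end{pmatrix}=2\pi\int w\,dm\sum_{q\in p_2+2\pi\mathbb Z}\frac{\mathbf v\mathbf v^{\mathsf T}}{\kappa(\cosh\kappa-\cos p_1)}\ \ge\ 0,\tag{4}$$

with $\mathbf v=\big(\kappa\sin\frac{p_1}2\coth^{1/2}\frac\kappa2,\ q\cos\frac{p_1}2\tanh^{1/2}\frac\kappa2\big)$.

Set $\lambda_0=\hat W^{xx}(0,\pi)$, $X=\sin^2(k_1/2)$, $Y=\sin^2(k_2/2)$ and

$$\varphi(X,Y)=\hat W^{xx}(k_1,\pi+k_2)-\lambda_0 .$$

Equation (4), and its counterpart with the axes exchanged, yield

$$\varphi(X,Y)-\varphi(0,Y)=2\pi\int w\,dm\sum_{q\in\pi+k_2+2\pi\mathbb Z}\frac{\kappa\coth(\kappa/2)\,X}{\cosh\kappa-1+2X},\tag{5}$$

$$\varphi(X,Y)-\varphi(X,0)=2\pi\int w\,dm\sum_{q\in k_1+2\pi\mathbb Z}\frac{q^2\tanh(\kappa/2)\,Y}{\kappa\,(\cosh\kappa+1-2Y)}.\tag{6}$$

Thus $\varphi$ vanishes at the origin, increases in both variables, is concave in $X$ and is convex in $Y$. Define

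$$\alpha=\varphi(1,0),\quad\beta=\varphi(0,1),\quad\gamma=\varphi(1,1),\quad\alpha_0=\partial_X\varphi(0,0),\quad\beta_0=\partial_Y\varphi(0,0).$$

Then $\alpha\le\alpha_0<\infty$ and $0<\beta_0\le\beta$. Comparison with chords and tangents gives

$$(1-X)\beta_0Y+\alpha X\ \le\ \varphi(X,Y)\ \le\ (1-Y)\alpha_0X+\gamma Y.\tag{7}$$

We also need

$$\gamma\le2\alpha,\qquad\beta\le\alpha/5.\tag{8}$$

By (5) and (6), the summands of $\alpha$ and $\gamma-\alpha$ are $\kappa/\sinh\kappa$ and $q^2/(\kappa\sinh\kappa)$, with $q$ an odd multiple of $\pi$. The first inequality follows from $q^2\le\kappa^2$.

The summand of $\beta$ is $q^2/(\kappa\sinh\kappa)$ with $q=\pm2\pi,\pm4\pi,\dots$. Compare it with the summand of $\alpha$ at $q\mp\pi$, where $\kappa$ has the value $\kappa_-$. With $t=|q|/\kappa$ we have $\kappa/\kappa_-\le2$ and $\kappa-\kappa_-\ge\pi(2|q|-\pi)/2\kappa\ge3\pi t/4$. The ratio of the two summands is therefore at most $2t^2e^{-3\pi t/4}\le2(8/3\pi e)^2<1/5$. This proves (8).

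Let $e_0=\lambda_0/2$ and write $U=H-L^2e_0=\frac12\,\mathbf n\cdot\mathcal K\mathbf n$, where $\mathcal K$ is $W-\lambda_0$ in staggered variables. This operator is bounded uniformly in $L$ and annihilates constant fields. By (4), (7) and (8),

$$2U\ge\sum_k\Big[\varphi(0,Y)|\hat n^x_k|^2+\varphi(Y,0)|\hat n^y_k|^2\Big]\ge\beta_0\sum_kY|\hat{\mathbf n}_k|^2 .$$

The final bound also holds with $X$ in place of $Y$. Averaging the two gives

$$U\ \ge\ \frac{\beta_0}{16}\sum_{\langle ij\rangle}|\mathbf n_i-\mathbf n_j|^2,\tag{9}$$

where the sum runs over nearest-neighbor bonds. This inequality for the quadratic form holds for vectors $\mathbf n_j$ of any length. It is the planar analogue of a bound in Ref. [11]. In particular, the ground states are exactly the constant fields $\theta_j=\theta$, with energy $e_0$ per island.

*Reflection positivity* [10,11]. Let $\Theta$ reflect the field $\mathbf n$ in the line $x=1/2$ without changing its components. On $\mathbf S$ this is a reflection of positions combined with $S^y\to-S^y$. It leaves $H$ invariant and conjugates $\xi$.

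Take $i$ in the half cell $1\le x\le L/2$ and $j$ in the other half. By (3), the images of $j$ to the left of $i$ contribute in total

$$-\frac{2\pi}L\sum_{q\in2\pi\mathbb Z/L}\int\frac{w\,dm}{2\kappa(1-e^{-\kappa L})}\;\Xi\,(\Theta\Xi)^*,\qquad\Xi=\sum_ie^{iqy_i-\kappa(x_i-1/2)}\xi(\mathbf S_i).$$

The images to the right give a term of the same form, with distances measured from $x=(L+1)/2$. This is the criterion of Ref. [13] for reflection positivity of the Gibbs measure $P$. It holds for all lines midway between rows or columns.

The chessboard estimate [13] therefore applies in the following form. Tile the cell with $M$ congruent rectangles, an even number in each direction. Let $A_t$ be events in distinct tiles $t$, each invariant under the reflections of its tile. Then

$$P\Big(\bigcap_tA_t\Big)\le\prod_tP(A_t\text{ occurs in every tile})^{1/M}.\tag{10}$$

## Results

We begin with the periodic array. Write $\theta_j=\theta+\psi_j$. To second order $U=\frac12\psi\cdot Q_\theta\psi$, which is the quadratic form $U$ evaluated on the field $\psi_j(-\sin\theta,\cos\theta)$.

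The operator $Q_\theta$ couples $k$ only to $k+(\pi,\pi)$, and a prime will denote values at the latter point. Put

$$a=\varphi(X,Y),\qquad b=\varphi(Y,X),\qquad d=\hat W^{xy}(k_1,k_2+\pi)+\hat W^{xy}(k_1+\pi,k_2).$$

The $2\times2$ blocks of $Q_\theta$ have the determinant

$$D_\theta=(a\sin^2\theta+b\cos^2\theta)(a'\sin^2\theta+b'\cos^2\theta)-d^2\sin^2\theta\cos^2\theta .$$

The spin-wave free energy per island, in units of $T$, is

$$F(\theta)=\tfrac14\langle\ln D_\theta\rangle_k,\tag{11}$$

where $\langle\cdot\rangle_k$ is the Brillouin zone average. Let $\mathcal M$ be the set of its global minima. By symmetry, $\mathcal M$ is invariant under rotation by $\pi/2$.

**Theorem 1 (long-range order).** *Let $0\le R<1/2$. The set $\mathcal M$ is finite. For every $\eta>0$ there is a $T_\eta>0$ such that the following holds for $0<T<T_\eta$ and all large $L$ divisible by $4\lceil\ln(1/T)\rceil$. For any two islands $i$ and $j$,*

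$$P(\theta_i\text{ and }\theta_j\text{ lie within }\eta\text{ of the same point of }\mathcal M)\ \ge\ 1-\eta .$$

*In particular $\langle\mathbf n_i\cdot\mathbf n_j\rangle\ge1-2\eta-2\eta^2$ at all distances.*

In the infinite system the spatial average of $\mathbf n$ is thus nonzero with positive probability. Unit translations reverse its components, and the diagonal mirror exchanges them. Hence at least four ordered Gibbs states coexist. The proof has four steps.

*Step 1: the degeneracy is lifted.* Let $\rho=a/b$ and $\rho_0=\alpha_0/\beta_0$, so that $\rho_0\ge5$ by (8). From (7),

$$\rho\le\frac{(1-Y)\alpha_0X+\gamma Y}{(1-Y)\beta_0X+\alpha Y}.$$

The right side is a weighted mean of $\rho_0$ and $\gamma/\alpha\le2$. If $Y\ge1/2$, the weight of $\rho_0$ is at most $1/2$. Since $Y'=1-Y$, we conclude that

$$\max(\rho,\rho')\le\rho_0,\qquad\min(\rho,\rho')\le\rho_1:=\tfrac12(\rho_0+2)<\rho_0.\tag{12}$$

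Equation (9) gives $D_\theta\ge c(X+Y)(X'+Y')$, and (7) gives $b\le C(X+Y)$. Therefore $c\le D_\theta/bb'\le\rho_0^2$ for all real $\theta$ and almost all $k$. This ratio is a trigonometric polynomial in $\theta$ of degree four. Its logarithm is thus analytic and bounded in a complex strip independent of $k$, so $F$ is analytic. It remains to show that $F$ is not constant.

With $z=\tan^2\theta$, factorize

$$\frac{D_\theta}{bb'}=\frac{(1+s_1z)(1+s_2z)}{(1+z)^2},\qquad s_1s_2=\rho\rho',\qquad s_1+s_2=\rho+\rho'-\frac{d^2}{bb'}.$$

If $s_1,s_2$ are real, they are positive, because $D_\theta>0$ for all $z>0$. They then lie between $\rho$ and $\rho'$. If they are not real, their common modulus is $\sqrt{\rho\rho'}\le\sqrt{\rho_0\rho_1}$. For $z<1/\rho_0$ we may therefore expand:

$$4\,[F(\theta)-F(0)]=\sum_{n\ge1}\frac{(-1)^{n+1}z^n}{n}\Big(\langle s_1^n+s_2^n\rangle_k-2\Big).\tag{13}$$

Fix $s$ with $\sqrt{\rho_0\rho_1}<s<\rho_0$. On the axis $k_2=0$ we have $d=0$, since $\hat W^{xy}$ is odd and $2\pi$-periodic in $p_2$. There $\{s_1,s_2\}=\{\rho,\rho'\}$, with $\rho'\le\rho_1$ and

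$$\rho=\frac{\varphi(X,0)}{\varphi(0,X)}\to\rho_0\qquad(k_1\to0).$$

So at some point of the axis $s_1$ and $s_2$ are real and distinct, and one of them exceeds $s$. By continuity this remains true on an open set of wave vectors. Consequently

$$\langle s_1^n+s_2^n\rangle_k\ \ge\ c\,s^n-2(\rho_0\rho_1)^{n/2}\ \to\ \infty .$$

The series (13) does not vanish identically. Hence $F$ is analytic and non-constant, and $\mathcal M$ is finite.

*Step 2: control of the harmonic approximation.* Let $\tau=T^{5/12}$, so that $\tau^3/T\to0$ and $\tau^2/T\to\infty$ as $T\to0$. Let $Z=\int e^{-U/T}\prod_jd\theta_j$, and let $Z_\theta$ be the same integral restricted to $|\psi_j|\le\tau$ for all $j$.

Since $\mathcal K$ is bounded and annihilates constants, in this region $U=\frac12\psi\cdot(Q_\theta+\tau)\psi+O(L^2\tau^3)$. Thus

$$Z_\theta=e^{O(L^2\tau^3/T)}\,(2\pi T)^{L^2/2}\det(Q_\theta+\tau)^{-1/2}\,\Pi ,$$

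where $\Pi$ is the probability that all $|\psi_j|\le\tau$ for a centered Gaussian field of covariance $T(Q_\theta+\tau)^{-1}$.

By (9), each $\psi_j$ has variance at most $CT\ln(1/\tau)$ for large $L$. Šidák's inequality [14] states that $\Pi$ is at least the product of the single-site probabilities. Chebyshev's inequality then gives $1\ge\Pi\ge[1-CT^{1/6}\ln(1/\tau)]^{L^2}$.

As $L\to\infty$, the Riemann sum $(2L^2)^{-1}\ln\det(Q_\theta+\tau)$ converges. Its limit decreases to $F(\theta)$ as $\tau\downarrow0$. We use the upper bound on $Z_\theta$ for any finite set of angles, and the lower bound at one point of $\mathcal M$. For large $L$,

$$\frac{\ln Z_\theta}{L^2}\le\tfrac12\ln(2\pi T)-F(\theta)+o(1),\qquad\frac{\ln Z}{L^2}\ge\tfrac12\ln(2\pi T)-\min F-o(1).\tag{14}$$

Here $o(1)$ is independent of $\theta$ and vanishes as $T\to0$.

*Step 3: defects are rare.* We may assume that $3\eta$ is smaller than every spacing in $\mathcal M$, and that $\tau<\eta/2$. Divide the cell into blocks of side $\ell=2\lceil\ln(1/T)\rceil$. Call a bond *rough* if its two angles differ by more than $\delta=\tau/4\ell$.

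Call a block *good* if no rough bond touches it and all its angles lie within $\eta$ of one point of $\mathcal M$, its type. Otherwise call it *bad*. Adjacent good blocks have the same type.

Choose a grid of at most $7/\tau$ angles with spacing at most $\tau$. In a block without rough bonds, all angles are within $2\ell\delta=\tau/2$ of a corner angle, hence within $\tau$ of a grid angle $\theta$. Call this event $A_\theta$. If the block is bad, $\theta$ is at least $\eta/2$ away from $\mathcal M$. Then $F(\theta)\ge\min F+\Delta$, with $\Delta>0$ independent of $T$. By (14), the factors in (10) for these events sum to

$$p_A=\sum_\theta(Z_\theta/Z)^{\ell^2/L^2}\le\frac7\tau\,e^{-\Delta\ell^2/2}.$$

The bonds fall into four classes according to direction and parity. Each class tiles the cell with dominoes. If all bonds of one class are rough, (9) gives $U\ge cL^2\delta^2$. By (14), the factor in (10) for one rough bond is therefore

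$$p_B\le\frac CT\,e^{-c\delta^2/T},\qquad\frac{\delta^2}T=\frac{T^{-1/6}}{16\ell^2}.$$

As $T\to0$, both $p_A$ and $p_B$ vanish faster than any power of $T$.

Suppose that $n$ given blocks are bad. Then either at least $n/2$ of them show one of the events $A_\theta$ above, or at least $n/2$ are touched by rough bonds. In the second case choose one such bond per block, in at most $(4\ell^2)^n$ ways. At least $n/4$ of the chosen bonds are distinct, and at least $n/16$ of those lie in one class. By (10),

$$P(n\text{ given blocks are bad})\le2^n\Big[p_A^{n/2}+(4\ell^2)^np_B^{n/16}\Big]\le\epsilon(T)^n,\tag{15}$$

where $\epsilon(T)\to0$ as $T\to0$.

*Step 4: Peierls argument.* Suppose that the blocks of $i$ and $j$ are not both good and of the same type. Then one of them is bad, or no path of good blocks joins them. So there is a set of bad blocks, connected through edges or corners, that contains or surrounds one of the two blocks or winds around the torus.

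If this set has $n$ blocks, it lies within $n$ block spacings of one of the two. There are at most $C^n$ such sets. By (15) the total probability is at most $\sum_{n\ge1}(C\epsilon)^n$, which is below $\eta$ for small $T$. ∎

We now turn to the disturbed array. Let $e=\lim_{L\to\infty}L^{-2}\,\overline{\min H}$, so that $-e$ is the ground-state binding energy per island. The limit exists because cutting the system into squares of side $\ell$ changes the energy per island by $O(\ell^{-1}\ln\ell)$.

Write $\lambda_0=\int w\lambda\,dm$, where $\lambda(m)=-\sum_{r\neq0}(-1)^y\partial_x^2K_0(mr)$. We sum the row $y=0$ directly and the other rows by Poisson's formula:

$$\lambda(m)=-2m^2\sum_{n\ge1}K_0''(mn)-2\pi\sum_{q\in2\pi\mathbb Z}\frac{q^2}{\kappa(e^\kappa+1)}.\tag{16}$$

Since $K_0''>0$, we have $\lambda(m)<0$ for every $m$.

**Theorem 2 (binding energy).**

*(a) For every disturbed array, with $g(m)=\overline{I_0(m\sigma|\mathbf u|)}$,*

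$$e\ \le\ \frac1\pi\int_0^\infty\lambda\,\big(\overline{f_\nu}\,g\big)^2dm\ \le\ e_0-\Gamma\sigma^2,\qquad\Gamma=\frac1{2\pi}\int_0^\infty m^2|\lambda|f_1^2\,dm>6\zeta(5).\tag{17}$$

*(b) For equal sizes there is a $\sigma_0>0$ such that, for $0\le\sigma'<\sigma\le\sigma_0$,*

$$e_0-C\sigma^2\ \le\ e(\sigma)\ \le\ e(\sigma')-\tfrac12\Gamma(\sigma^2-\sigma'^2).\tag{18}$$

*(c) For $\sigma=0$ one has $e\ge\pi^{-1}\int_0^\infty\lambda\,\overline{f_\nu^2}\,dm$. For point dipoles this gives $1\le e/e_0\le1+\sigma_N^2$.*

*Proof of (a).* Use a constant field $\mathbf n$ as a trial state. The energy of this state was studied numerically in Ref. [4], but its average can be found exactly. By independence and the circular-mean property of $K_0$, the averaged interaction is that of a periodic array with weight $(2/\pi)(\overline{f_\nu}\,g)^2$. The only exception is the coupling of an island to its own images, which is $O(L^{-3})$. This proves the first inequality.

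The series (2) is convex in $\nu$, so $\overline{f_\nu}\ge f_1$. Also $g\ge1+m^2\sigma^2/4$. Since $\lambda<0$, the second inequality follows. Finally, $f_1\ge1$ and the first term of (16) give

$$\Gamma>\frac{\zeta(5)}\pi\int_0^\infty t^4K_0''(t)\,dt=\frac{12\,\zeta(5)}\pi\int_0^\infty t^2K_0(t)\,dt=6\zeta(5).$$

*Proof of (b).* Expand

$$H=L^2e_0+U+\sigma H_1+\sigma^2H_2+O(\sigma^3L^2).\tag{19}$$

The remainder is uniform in spins and displacements, and its $\sigma$-derivative is $O(\sigma^2L^2)$. Since $\nabla W$ is odd,

$$H_1=\tfrac12\sum_i\sum_{r\neq0}\mathbf S_i\cdot\big[(\mathbf u_i\cdot\nabla)W(r)\big](\mathbf S_{i-r}-\mathbf S_{i+r}).$$

The sites $i\pm r$ have the same parities, so $|\mathbf S_{i-r}-\mathbf S_{i+r}|=|\mathbf n_{i-r}-\mathbf n_{i+r}|$. Join them by a path of $O(|r|)$ bonds. Using $\sum_r|r|\,|r|^{-4}<\infty$, the Cauchy–Schwarz inequality and (9), we find

$$|H_1|\le C\sum_{\langle ij\rangle}|\mathbf n_i-\mathbf n_j|\le CL\sqrt U .$$

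Hence $U+\sigma H_1\ge-C\sigma^2L^2$. Together with $|H_2|\le CL^2$, this proves the lower bound.

For each realization, $E(\sigma)=\min H$ is Lipschitz in $\sigma$. Almost everywhere, its derivative equals $\partial_\sigma H$ at a minimizer $\mathbf n^*$. Eliminating $H_1$ by (19) and using $U\ge0$, we get

$$\sigma\frac{dE}{d\sigma}\le E-L^2e_0+\sigma^2H_2(\mathbf n^*)+C\sigma^3L^2.\tag{20}$$

Comparison with a constant field shows that $U(\mathbf n^*)\le C\sigma L^2$.

To estimate $H_2(\mathbf n^*)$, divide the cell into blocks of a fixed even side $\ell$. The pair terms of $H_2$ decay as $r^{-5}$, so deleting those between different blocks costs $O(L^2/\ell)$. By (9), replacing $\mathbf n^*$ in each block by its value at one corner costs $O(\ell^2\sqrt\sigma\,L^2)$.

Each block now contributes $\mathbf n\cdot B\mathbf n$, where the symmetric $2\times2$ matrix $B$ depends only on the displacements in that block. The calculation in (a) gives $\overline B=-\Gamma\ell^2\mathbb 1+O(\ell)$. Changing one displacement changes $B$ by $O(1)$. By the Efron–Stein inequality [15], the entries of $B$ therefore have variance $O(\ell^2)$, and $\overline{\|B-\overline B\|}\le C\ell$. Thus

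$$L^{-2}\,\overline{H_2(\mathbf n^*)}\le-\Gamma+C/\ell+C\ell^2\sqrt\sigma .$$

For equal sizes the trial state gives $L^{-2}\overline E\le e_0-\Gamma\sigma^2+C\sigma^2L^{-3}$. We choose first $\ell$ large and then $\sigma_0$ small. For large $L$, the average of (20) then yields $L^{-2}\,d\overline E/d\sigma\le-\Gamma\sigma$. Integration proves the upper bound in (18).

*Proof of (c).* We use a Luttinger–Tisza bound [16] for each $m$. By (9), the lattice kernel $-\nabla\nabla K_0(mr)$ is bounded below by $\lambda(m)$ as a quadratic form. Applying this to the field $f_{\nu_j}(m)\mathbf S_j$ gives

$$H\ge\frac1\pi\int_0^\infty\lambda\sum_jf_{\nu_j}^2\,dm .$$

Averaging proves the first claim. For point dipoles $f_\nu=\nu$, so $e\ge e_0(1+\sigma_N^2)$, while $e\le e_0<0$ by (a). ∎

These bounds explain why the two kinds of disorder act so differently in Ref. [3]. Displacements amplify every component $m$ of the averaged interaction, and by (16) every component binds. For point dipoles the known value $e_0\simeq-2.549$ gives a relative gain of at least $2.4\,\sigma^2$. A size dispersion leaves the averaged point-dipole interaction unchanged, so it can act only through relaxation of the moments. For the 20% dispersion used in Ref. [3], the resulting gain for point dipoles on the square lattice is at most 4%.

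## Conclusion

The magnetostatic coupling alone orders a square array of freely rotating in-plane moments at positive temperature. Neither crystalline anisotropy nor structural disorder is needed. For flat islands of $N$ atoms at fixed coverage, our energy unit is proportional to $\sqrt N$. The ordered range of temperatures thus grows as $\sqrt N$, in agreement with the estimate of Ref. [3]. The increase of the binding energy with positional disorder is an exact property of the ground state of the infinite system, including all corrections from the finite island size.

Some questions are not answered here. The proof gives no useful numerical value for the ordering temperature. It shows that $\mathcal M$ is finite but does not locate it; for point dipoles, published evaluations of the spin-wave free energy find the columnar states $\theta\in(\pi/2)\mathbb Z$ [7,8]. Theorem 2 concerns ground states and bounded independent displacements. It does not cover the averages over metastable states or the fully random arrangements of Refs. [3,4]. Whether the order of Theorem 1 survives quenched disorder remains open.
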